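\documentclass[a4paper,12pt]{amsproc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\F{{\mathbb F}}
\newcommand\Tr{{\mathrm{Tr}}}
\newcommand\ord{{\mathrm{ord}}}
\newcommand\ann{\mathsf{ann}}
\newcommand\XX{\mathsf{X}}
\newcommand\YY{\mathsf{Y}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Short proofs for powers of Gauss sums]{Short proofs of two theorems on powers of Gauss sums in quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
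Momihara~(2020) characterized, by means of Dirichlet characters, the
non-pure Gauss sums having a power in a quadratic field. He also showed
that the order $m$ of the multiplicative character is bounded in terms of
the order $f$ of the characteristic $p$ modulo $m$.

In this paper, we give short proofs of both theorems. Each comes from
evaluating characters at one element of the group ring of
$(\Z/m\Z)^\times/\langle p\rangle$. The proofs apply to fields of any
degree $e\ge 2$ and give the bound $m\le 30e^2f^2$. In the quadratic case
they also show that $\phi(m)/f$ is a power of $2$. This answers two
questions of Momihara.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Fix an integer $m>1$ and a prime $p$ not dividing $m$. Put
$G=(\Z/m\Z)^\times$, $H=\langle p\rangle\subseteq G$, $f=|H|=\ord_m(p)$ and
$q=p^f$. We write $\zeta_n=\exp(2\pi i/n)$, and $[t]_m$ for the least
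nonnegative residue of $t$ modulo $m$. The {\it Gauss sum} of a
multiplicative character $\eta_m$ of $\F_q$ of order $m$ is
\[
g=G_q(\eta_m)=\sum_{x\in \F_q^\ast}\eta_m(x)\zeta_p^{\Tr_{q/p}(x)}.
\]
We are interested in the number
\[
\mu=\min\{[\Q(g^k):\Q]\mid k\in\Z,\ k\ne 0\}.
\]

Gauss sums with $\mu=1$ are called {\it pure}. The quadratic and the
semi-primitive Gauss sums are the classical examples~\cite{BEW97}, and
further families were found by Evans~\cite{E81}. Aoki~\cite{A04} gave a
criterion for purity in terms of odd Dirichlet characters. He deduced that,
for given $f$, only finitely many $m$ occur outside the semi-primitive case.

The condition $\mu=2$ says that some nonzero power of $g$ lies in a
quadratic field, while no nonzero power is rational. It holds for the
non-pure Gauss sums with $[G:H]=2$, whose evaluation was completed by Yang
and Xia~\cite{YX10}. Momihara~\cite{Mo} studied this condition in general,
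and his main results are the next two theorems. For a Dirichlet character
$\chi$ modulo $m$, we denote by $\chi^\ast$ the primitive character inducing
it, so that $\chi^\ast(\ell)=0$ if the prime $\ell$ divides the conductor.
The letter $\ell$ always stands for a prime.

\begin{theorem}[{\cite[Theorem~1.6]{Mo}}]\label{thm:crit}
We have $\mu=2$ if and only if $G$ has a subgroup $E_0\supseteq H$ of index
$2$ for which the following hold, where $\chi_{\ann}$ is the character of $G$
with kernel $E_0$.
\begin{itemize}
\item[(1)] $\chi_{\ann}$ is odd, and $\chi_{\ann}^\ast(\ell)=-1$ whenever
$\ell$ divides $m$ but not the conductor of $\chi_{\ann}$.
\item[(2)] Every odd character $\chi\ne\chi_{\ann}$ of $G$ with $\chi(p)=1$
satisfies $\prod_{\ell\mid m}(1-\chi^\ast(\ell))=0$.
\end{itemize}
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.7]{Mo}}]\label{thm:fin}
Given $f$, only finitely many pairs $(m,[p]_m)$ satisfy $\ord_m(p)=f$ and
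$\mu=2$.
\end{theorem}

The only earlier proofs known to us are those in \cite{Mo}. There,
Theorem~\ref{thm:crit} is obtained from a character computation on each
coset of $E_0$, a comparison with the pure case, and, for the converse, a
factorization of a power of $g$ using the class number of the quadratic
field. Theorem~\ref{thm:fin} is split into two cases. In the harder one, the
prime power factors of $m$ are sorted into five classes, which are bounded
in succession, with separate arguments for the prime $2$.

This paper has two objectives. The first is to prove Theorem~\ref{thm:crit}
by a single chain of equivalences. Let $\XX$ be the group of characters of
$G$ trivial on $H$, and let
\[
\YY=\{\chi\in\XX\mid \chi(-1)=-1 \mbox{ and } \chi^\ast(\ell)\ne 1
\mbox{ for all } \ell\mid m\}.
\]
Theorem~\ref{thm:crit} is the case $\mu=2$ of the following formula, proved
in Section~\ref{sec:nece}. The case $\mu=1$ is Aoki's criterion.

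\begin{theorem}\label{thm:degree}
The number $\mu$ is the order of the group $\langle\YY\rangle$ generated by
$\YY$.
\end{theorem}

The second objective is to replace the case analysis for
Theorem~\ref{thm:fin} by one use of the orthogonality relations. This is
done in Section~\ref{sec:finite}, and it gives more.

\begin{theorem}\label{thm:index}
Let $r$ be the number of distinct prime divisors of $m$. If $\mu=2$, then
$\phi(m)/f$ divides $2^{r+1}$. For any $\mu\ge 2$, we have
$\phi(m)/f\le 2^r\mu$.
\end{theorem}

It follows that $m\le 30\mu^2f^2$ whenever $\mu\ge2$. Thus
Theorem~\ref{thm:fin} holds in every degree at least $2$, as asked in
\cite[Problem~6.1]{Mo}. That $\phi(m)/f$ is a power of $2$ when $\mu=2$ was
observed for $m\le 1000$, and left open in general, in
\cite[Section~6]{Mo}.

We close this section by recording where the ideas come from. The classical
facts in Section~\ref{sec:pre} are also the basis of \cite{Mo}, and the use
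of Stickelberger's theorem together with generalized Bernoulli numbers
follows Aoki~\cite{A04}. Passing from ideals to elements by Kronecker's
theorem is standard; see, e.g., \cite[Section~2]{ADKT}. The stabilizers of a
Jacobi sum and of its ideal were compared by Gyoja and Ono~\cite{GO}. Our
shortcut in Section~\ref{sec:nece} is to compute such a stabilizer directly.
The product in Section~\ref{sec:finite} is borrowed from the work of
Szegedy~\cite{Sz} and of Lettl and Sun~\cite{LS} on covering abelian groups
by cosets, and the estimate of its coefficients is the usual proof of the
discrete uncertainty principle~\cite{DS}. What we add is the observation
that the definition of $\YY$ is a covering condition to which this method
applies.

\section{Preliminaries}\label{sec:pre}
We need three classical facts and no result of \cite{Mo}. Let
$K=\Q(\zeta_m)$, with ring of integers $O_K$. For $t\in G$, let $\sigma_t$ be
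the automorphism $\zeta_m\mapsto\zeta_m^t$ of $K$. Recall that a prime ideal
of $O_K$ above $p$ is fixed by $\sigma_t$ exactly when $t\in H$, and that
every root of unity in $K$ has order dividing $2m$. Put $\alpha=g^m$.

\begin{theorem}[{Stickelberger; \cite[Chapter~14, \S\S3--4]{IR}}]\label{thm:Stick}
We have $\alpha\in O_K$, and all conjugates of $\alpha$ have absolute value
$q^{m/2}$. For a suitable prime ideal $P$ of $O_K$ above $p$,
\[
\alpha O_K=\prod_{t\in G}\sigma_t^{-1}(P)^{[t]_m}.
\]
\end{theorem}
This is usually stated for one particular character of order $m$. It then
holds for all of them, because replacing $\eta_m$ by $\eta_m^a$ with $a\in G$
replaces $\alpha$ and $P$ by $\sigma_a(\alpha)$ and $\sigma_a(P)$.

\begin{theorem}[{Kronecker; \cite[Lemma~1.6]{Wa}}]\label{thm:Kron}
An algebraic integer all of whose conjugates have absolute value $1$ is a
root of unity.
\end{theorem}

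The third fact is that, for a nontrivial primitive character $\chi^\ast$, we
have $L(0,\chi^\ast)\ne0$ if and only if $\chi^\ast$ is odd. This is
Dirichlet's nonvanishing theorem combined with the functional equation
\cite[Chapter~4]{Wa}. We use it in the following well-known form.

\begin{lemma}\label{lem:L}
A nontrivial character $\chi\in\XX$ lies in $\YY$ if and only if
$\sum_{t\in G}[t]_m\chi(t)\ne0$.
\end{lemma}
\begin{proof}
Writing $L(z,\chi)$ in terms of the Hurwitz zeta function, and also as an
Euler product, we get
\[
m^{-z}\sum_{t\in G}\chi(t)\,\zeta(z,[t]_m/m)
=L(z,\chi^\ast)\prod_{\ell\mid m}(1-\chi^\ast(\ell)\ell^{-z}).
\]
Continue both sides to $z=0$. Since $\zeta(0,x)=\frac12-x$
\cite[Theorem~4.2]{Wa} and $\sum_{t}\chi(t)=0$, this gives
\[
-\frac1m\sum_{t\in G}[t]_m\chi(t)
=L(0,\chi^\ast)\prod_{\ell\mid m}(1-\chi^\ast(\ell)).
\]
The right-hand side is nonzero exactly when $\chi\in\YY$.
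\end{proof}

Below, an element of $G$ and its class in $G/H$ are denoted by the same
letter. We regard $\XX$ as the character group of $G/H$, and extend each
$\chi\in\XX$ linearly to a ring homomorphism on the group ring $\Z[G/H]$.
For $\beta=\sum_{x\in G/H}b_x x\in\Z[G/H]$, the orthogonality relations read
\begin{equation}\label{eq:inv}
\frac{\phi(m)}{f}\,b_x=\sum_{\chi\in\XX}\chi(\beta)\overline{\chi}(x).
\end{equation}
In particular, $\beta=0$ if and only if $\chi(\beta)=0$ for all $\chi\in\XX$.

\section{Necessary and sufficient conditions}\label{sec:nece}
We find the field generated by a suitable power of $g$ by determining which
automorphisms fix that power.

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Let $\theta=\sum_{t\in G}[t]_m\,t^{-1}\in\Z[G/H]$. We claim that, for
$s\in G$ and any integer $k\ne0$, the following are equivalent:
\begin{itemize}
\item[(a)] $\sigma_s$ fixes the number $\alpha^{2mk}$;
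\item[(b)] $\sigma_s$ fixes the ideal $\alpha O_K$;
\item[(c)] $(s-1)\theta=0$ in $\Z[G/H]$;
\item[(d)] $\chi(s)=1$ for all $\chi\in\YY$.
\end{itemize}
Unique factorization of ideals shows that (a) implies (b). If (b) holds,
then $\sigma_s(\alpha)/\alpha$ is a unit of $O_K$ whose conjugates all have
absolute value $1$. By Theorem~\ref{thm:Kron} it is a root of unity in $K$,
so its $2m$th power is $1$, and (a) follows.

The prime ideals $\sigma_x(P)$, $x\in G/H$, are distinct. By
Theorem~\ref{thm:Stick}, their exponents in $\alpha O_K$ and in
$\sigma_s(\alpha)O_K$ are the coefficients of $\theta$ and of $s\theta$,
respectively. Hence (b) and (c) are equivalent.

Finally, (c) holds if and only if
\[
\overline{\chi}\bigl((s-1)\theta\bigr)
=(\overline{\chi}(s)-1)\sum_{t\in G}[t]_m\chi(t)
\]
vanishes for all $\chi\in\XX$. The trivial character imposes no condition,
so this is equivalent to (d) by Lemma~\ref{lem:L}. The claim is proved.

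Thus, for every $k\ne0$, the field $\Q(\alpha^{2mk})=\Q(g^{2m^2k})$ is the
subfield $F$ of $K$ fixed by $E=\{s\in G\mid \chi(s)=1\mbox{ for all }
\chi\in\YY\}$. Therefore $\Q(g^k)\supseteq F$ for every $k\ne0$, with equality
for $k=2m^2$. We conclude that $\mu=[F:\Q]=[G:E]=|\langle\YY\rangle|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
The trivial character is not in $\YY$. So, by Theorem~\ref{thm:degree},
\begin{equation}\label{eq:two}
\mu=2\iff \YY \mbox{ consists of a single character, of order $2$.}
\end{equation}
The characters of order $2$ in $\XX$ are precisely the characters
$\chi_{\ann}$ of the subgroups $E_0\supseteq H$ of index $2$. Since
$\chi_{\ann}^\ast$ takes only the values $0,\pm1$, condition (1) says that
$\chi_{\ann}\in\YY$. Condition (2) says that $\YY$ has no other element.
\end{proof}

\section{Finiteness for fixed \texorpdfstring{$f$}{f}}\label{sec:finite}
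Write $m=m_1m_2\cdots m_r$, where the $m_i>1$ are powers of distinct primes
$p_i$. The point of the next proof is that $\XX\setminus\YY$ is a union of
$r+1$ subgroups of $\XX$.

\begin{proof}[Proof of Theorem~\ref{thm:index}]
Let $D_0=\{\pm1\}\subseteq G$. For $1\le i\le r$, let $D_i$ be the subgroup of
all $t\in G$ that are congruent to a power of $p_i$ modulo $m/m_i$. For such
$i$, a character $\chi$ of $G$ is trivial on $D_i$ if and only if it is
induced by a character modulo $m/m_i$ taking the value $1$ at $p_i$, that is,
if and only if $\chi^\ast(p_i)=1$. Hence
\[
\YY=\{\chi\in\XX\mid \chi\mbox{ is nontrivial on each of }D_0,D_1,\ldots,D_r\}.
\]
As $\mu\ge2$, Theorem~\ref{thm:degree} provides some $\chi_0\in\YY$. Choose
$t_i\in D_i$ with $\chi_0(t_i)\ne1$, and put
\[
\beta=\prod_{i=0}^r(1-t_i)=\sum_{x\in G/H}b_x x\in\Z[G/H].
\]
Then $\chi_0(\beta)\ne0$, whereas $\chi(\beta)=0$ for all
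$\chi\in\XX\setminus\YY$. So \eqref{eq:inv} becomes
\begin{equation}\label{eq:key}
\frac{\phi(m)}{f}\,b_x
=\sum_{\chi\in\YY}\overline{\chi}(x)\prod_{i=0}^r(1-\chi(t_i)).
\end{equation}

If $\mu=2$, then \eqref{eq:two} gives $\YY=\{\chi_0\}$ and $\chi_0(t_i)=-1$
for all $i$. For $x=1$, the right-hand side of \eqref{eq:key} is then
$2^{r+1}$. Since $b_1$ is an integer, $\phi(m)/f$ divides $2^{r+1}$.

In general, $\beta\ne0$, so $|b_x|\ge1$ for some $x$, and \eqref{eq:key}
gives $\phi(m)/f\le 2^{r+1}|\YY|$. Exactly half of the $\mu$ characters in
$\langle\YY\rangle$ are odd, so $|\YY|\le\mu/2$.
\end{proof}

Since $[p]_m<m$, Theorem~\ref{thm:fin} follows from the case $\mu=2$ of the
next corollary.

\begin{corollary}\label{cor:bound}
If $\mu\ge2$, then $m\le 30\mu^2f^2$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:index},
\[
\frac{m}{\mu^2f^2}\le\frac{4^r m}{\phi(m)^2}
=\prod_{i=1}^r\frac{4p_i^2}{m_i(p_i-1)^2}
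\le\prod_{i=1}^r\frac{4p_i}{(p_i-1)^2}.
\]
The factors of the last product are $8$, $3$ and $5/4$ for $p_i=2$, $3$ and
$5$, and are less than $1$ for $p_i\ge7$. So the product is at most $30$.
\end{proof}

\begin{remark}
The number $2^{r+1}$ in Theorem~\ref{thm:index} is attained. Take $m=39$ and
$p\equiv16\pmod{39}$, so that $r=2$, $f=3$ and $\phi(m)/f=8$. The four odd
characters in $\XX$ have conductors $3$, $13$, $13$ and $39$. The first has
$\chi^\ast(13)=1$, the next two have $\chi^\ast(3)=1$, and the last is
quadratic. Hence $\mu=2$.
\end{remark}

\section{Concluding remarks}
The exponent $2$ in Corollary~\ref{cor:bound} was chosen to give a simple
constant. For any $\varepsilon>0$, the inequality $\phi(m_i)\ge m_i/2$ yields
in the same way
\[
\frac{m}{(\mu f)^{1+\varepsilon}}
\le\prod_{i=1}^r\frac{m_i}{(\phi(m_i)/2)^{1+\varepsilon}}
\le\prod_{i=1}^r\frac{4^{1+\varepsilon}}{p_i^{\varepsilon}}.
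\]
Only finitely many primes can contribute a factor greater than $1$. Hence
$m\le C_\varepsilon(\mu f)^{1+\varepsilon}$ for $\mu\ge2$, with
$C_\varepsilon$ depending only on $\varepsilon$. Since $m>f$, this determines
the size of $m$ in the quadratic case up to a factor $O(f^\varepsilon)$, for
even as well as odd $f$; compare \cite[Problem~6.3]{Mo}.

The argument of Section~\ref{sec:finite} starts from an element of $\YY$. It
therefore says nothing about pure Gauss sums, for which the $r+1$ subgroups
cover all of $\XX$. This suggests the following problem.

\begin{problem}
Is there a similarly short covering argument for Aoki's finiteness
theorem~\cite{A04} on pure Gauss sums that are not semi-primitive?
\end{problem}

\end{document}
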